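\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qm}{\mathbb{Q}}

\title{Random Codes Are Optimal to Within $o(1)$ Bits on the Binary Erasure Channel and on Symmetric Channels with Unbounded Likelihood Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known finite-length bounds for channel coding leave a gap of a few bits between achievability and converse, even on the binary erasure channel (BEC). We close this gap by proving that Shannon's random code is asymptotically optimal among all codes. Its error probability is $1+o(1)$ times the minimum, and its size at a given error probability is $1-o(1)$ times the maximum. This holds from the critical rate up to capacity, including the regime of fixed error probability, on the BEC and on every binary memoryless symmetric (BMS) channel with unbounded log-likelihood ratio. For the BEC the result is uniform in the capacity, and at low capacity it also holds below the critical rate. As a consequence we determine the constant term in the expansion of $\log_2M^*$ for the BEC. On the construction side, we show that the best linear codes fall short of this limit by $0.1099\ldots$ bits, and that a linear code with a short nonlinear check attains it with polynomial-time encoding and decoding.
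\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M^*(n,p_e)$ be the largest size of a code of blocklength $n$ with error probability at most $p_e$. Its expansion begins with $\log_2M^*\approx nC-\sqrt{nV}Q^{-1}(p_e)$, where $C$ is the capacity, $V$ is the dispersion and $Q$ is the Gaussian tail function \cite{Strassen,PPV}. The lower bound comes from random coding \cite{Shannon}, and the upper bound from a volume argument that would be exact for a perfect code. Refinements of the two bounds agree up to an additive constant and no further \cite{Moulin}. The remaining question is whether a carefully designed code can pack its decoding regions better than a random one. We show that, for a large class of channels, it cannot.

\subsection{Problem Motivation}

Fereydounian, Hassani, Jamali and Mahdavifar \cite{FHJM} studied channels whose capacity is so small that $\kappa=nC$ is only a few tens of bits, as in narrowband links for the Internet of Things. They expressed the finite-length bounds in terms of $\kappa$ and asked which codes approach them. At this scale a constant number of bits matters. For $40$ information bits, $p_e=0.01$ and erasure probability $0.99$, the best bounds plotted in \cite{FHJM} place the optimal blocklength between $5521$ and $5894$. A sharper evaluation of these bounds cannot close the interval, since they stay three bits apart as $\kappa$ grows. A new converse or a better code is needed.

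\subsection{Related Work}

Elias \cite{Elias} showed that random codes have the optimal error exponent on the BEC above the critical rate; see \cite{SGB,Gallager} for general channels. Altu\u{g} and Wagner \cite{AW} determined the order of the subexponential factor for symmetric channels, and Honda \cite{Honda} found the exact asymptotics of the random code itself. At fixed error probability, the BEC bounds used in \cite{FHJM} are due to Polyanskiy, Poor and Verd\'u \cite{PPV}. Moulin \cite{Moulin} bounded the constant term from both sides for a broad class of channels. All of these results leave a constant factor in the optimal error probability or code size.

Exactly optimal codes are known for special parameters, such as perfect and quasi-perfect codes \cite{VGV} and codes with very few words. In the latter setting, Lin, Moser and Chen \cite{LMC} observed that nonlinear codes can outperform linear ones on the BEC.

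Our converse bounds from below the probability that none of many rare events occurs. The inequalities of Harris \cite{Harris} and \v{S}id\'ak \cite{Sidak} give such bounds for monotone events and for Gaussian slabs, but neither applies to the events that arise here. Our proof replaces coordinates one at a time, in the manner of Lindeberg \cite{Lindeberg}. Below the critical rate we also use Plotkin's averaging \cite{Plotkin} and the two-stage observation behind the straight-line bound \cite{SGB}.

\subsection{Our Contributions}

We prove that the random projections of an arbitrary binary code cover asymptotically no more patterns than those of a random code (Theorem~\ref{thm:proj}). This gives the optimal error probability on the BEC up to a factor $1+o(1)$, uniformly in the erasure probability (Theorem~\ref{thm:bec}). It also gives $\log_2M^*$ up to $o(1)$ (Corollary~\ref{cor:size}). We extend the optimality of random coding to all BMS channels with unbounded log-likelihood ratio (Theorem~\ref{thm:bms}). Finally, we find the corresponding limit for linear codes on the BEC and give efficient nonlinear codes that attain the true limit (Theorems~\ref{thm:lin} and~\ref{thm:poly}).

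The method does not cover the binary symmetric channel (BSC), whose log-likelihood ratio is bounded. We also do not quantify the $o(1)$ terms.

\subsection{Content Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:limits} states the fundamental limits, Section~\ref{sec:design} treats code design, and Section~\ref{sec:num} compares the bounds numerically. Section~\ref{sec:con} lists open problems. The proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite-Length Analysis}

A code is a list $c_1,\dots,c_M\in\{\pm1\}^n$, with repetitions allowed, and $k=\log_2M$ need not be an integer. Error probabilities are averaged over a uniform message, under maximum-likelihood decoding. We write $p^*(n,M)$ for the minimum over all codes, and $\bar p(n,M)$ for the mean over codes with independent uniform codewords. The largest sizes at which these are at most $p_e$ are $M^*(n,p_e)$ and $\bar M(n,p_e)$.

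Up to equivalence, a BMS channel is specified by a distribution $\nu$ on $[0,1]$. On input $c$ it draws a \emph{reliability} $r\sim\nu$ and a sign $y\in\{\pm1\}$ with probability $(1+ryc)/2$, and it outputs $(r,y)$. For BEC$(\epsilon)$, the reliability is $0$ with probability $\epsilon$ and $1$ with probability $C=1-\epsilon$. The channel has \emph{unbounded log-likelihood ratio} if $1$ belongs to the support of $\nu$. The critical rate \cite{Gallager} is denoted by $R_{\rm cr}$. For the BEC it equals $(1-\epsilon)/(1+\epsilon)$.

\subsection{Error Probability as an Overlap}

Condition on the multiset $\mathcal R$ of the $n$ reliabilities. Let $\Qm$ be the law under which they are placed in uniformly random order and the signs $y_j$ are independent and uniform. Define
\[
L_i=\prod_{j=1}^n(1+r_jy_jc_{ij}),\qquad N(\tau)=\#\{i:L_i>\tau\},\qquad \lambda(\tau)=\E_{\Qm}N(\tau).
\]
Then $\lambda(\tau)/M$ depends on $\mathcal R$ and $\tau$, but not on the code. The error probability of the code is
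\begin{equation}\label{eq:err}
\frac1M\,\E_{\mathcal R}\E_{\Qm}\Big[\sum_iL_i-\max_iL_i\Big]
=\frac1M\,\E_{\mathcal R}\int_0^\infty\big(\lambda(\tau)-1+\Qm\{N(\tau)=0\}\big)\,d\tau .
\end{equation}
For the random code, the mean of $\Qm\{N=0\}$ is $(1-\lambda/M)^M\le e^{-\lambda}$. Put $g(\lambda)=e^{-\lambda}-1+\lambda$ and, for real $M>0$,
\[
h(M)=\frac1M\,\E_{\mathcal R}\int_0^\infty g(\lambda(\tau))\,d\tau,\qquad
\Delta(M)=\frac1M\,\E_{\mathcal R}\int_0^\infty\min\{1,\lambda(\tau)^2\}\,d\tau .
\]
Thus $p^*\le\bar p\le h$. The classical converse uses only $\Qm\{N=0\}\ge(1-\lambda)^+$, which gives
\begin{equation}\label{eq:triv}
e^{-\lambda}-\Qm\{N=0\}\le\min\{1,\lambda^2\}
\end{equation}
and hence $p^*\ge h-\Delta$.

\begin{definition}
Random coding is \emph{tight} along a sequence of channels and parameters $(n,M)$ if $p^*(n,M)\ge h(M)-o(\Delta(M))$.
\end{definition}

\begin{lemma}\label{lem:tight}
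If random coding is tight, then $p^*(n,M)/\bar p(n,M)\to1$. Moreover, for each fixed $\eta\in(0,\frac12)$, eventually
\[
\bar p\big(n,\lfloor(1-\eta)M\rfloor\big)\le h((1-\eta)M)\le p^*(n,M).
\]
\end{lemma}
\begin{proof}
Since $g(\lambda)\ge\min\{1,\lambda^2\}/e$, we have $h\ge\Delta/e$. This gives the first claim. Next, $\lambda g'(\lambda)-g(\lambda)=1-(1+\lambda)e^{-\lambda}\ge\frac14\min\{1,\lambda^2\}$, so $dh/d\ln M\ge\Delta/4$. Also $\Delta(M')\ge\Delta(M)/2$ for $M/2\le M'\le M$. Therefore $h(M)-h((1-\eta)M)\ge\eta\Delta(M)/8$.
\end{proof}

\section{Fundamental Limits}\label{sec:limits}

\subsection{A Poisson Bound for All Codes}

By \eqref{eq:err}, we need to show that $\Qm\{N=0\}$ is essentially at least $e^{-\lambda}$ for every code. The following inequality is the common source of our converses.

\begin{theorem}[Poisson Bound]\label{thm:core}
For every $\delta>0$ and $v\in(0,\frac12]$ there are integers $D,J$ with the following property. Let $A$ be any random subset of a finite set $\mathcal I$ such that $v\le\Pr\{i\in A\}\le1-v$ for all $i$. Let $A_1,A_2,\dots$ be independent copies of $A$, and put
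\[
Z=A_1\cap\dots\cap A_D\cap A_{D+1}^c\cap\dots\cap A_{D+J}^c .
\]
Then $\Pr\{Z=\emptyset\}\ge e^{-\E|Z|}-\delta$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:core}.
\end{proof}

\noindent\textbf{Our approach.} No assumption is made on the dependence between the events $i\in A$. The last $J$ steps remove the elements of $A$. They empty a set at least as often as independent removal would, provided that every subset lies in $A$ at least as often as it would under independence. Subsets that violate this condition by a noticeable amount are unlikely to survive the first $D$ steps, which keep the elements of $A$. For a binary code, $A$ and $A^c$ are the sets of codewords carrying the two symbols at a random coordinate, so both kinds of step are available.

\begin{theorem}[Random Projections of a Binary Code]\label{thm:proj}
For every $\delta>0$ there is $B$ such that the following holds. Let $\mathcal C$ be a binary code of length $n$ and size $M$. Let $S$ be a uniformly random set of $t$ coordinates, and let $\mathcal C_S$ be the set of restrictions of codewords to $S$. Put $\lambda=M2^{-t}$ and $\ell=(t-\log_2M)^+$. If $M\ge B(t+1)$ and $n-t\ge B(1+\ell^2)$, then
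\[
\E|\mathcal C_S|\le2^t\big(1-e^{-\lambda}+\delta\min\{1,\lambda^2\}\big).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:proj}.
\end{proof}

For example, $2^t$ binary words show on average at most a fraction $1-1/e+o(1)$ of the $2^t$ patterns on $t$ random coordinates, once $t$ and $n-t$ are large.

\subsection{The Binary Erasure Channel}

Let $T\sim\text{Binomial}(n,C)$ be the number of unerased symbols, with mean $\kappa=nC$ and variance $\sigma^2=\kappa\epsilon$. With $\lambda_t=M2^{-t}$, the definitions above become
\begin{equation}\label{eq:hbec}
h(M)=\E\Big[1-\frac{1-e^{-\lambda_T}}{\lambda_T}\Big],\qquad\Delta(M)=\E\min\{\lambda_T,1/\lambda_T\}.
\end{equation}
Throughout our results on the BEC, the erasure probability $\epsilon\in(0,1)$ may vary with $n$.

\begin{theorem}[Optimality of Random Coding for the BEC]\label{thm:bec}
Random coding is tight along any sequence $(n,\epsilon,M)$ that satisfies either of the following conditions:
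\begin{enumerate}
\item[(a)] $\min\{k,n-k\}\to\infty$ and $\limsup\frac{(n-k)C}{k\epsilon}<2$;
\item[(b)] $nC^2\to0$, $n-k\to\infty$ and $M/(\kappa+1)\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bec}.
\end{proof}

For a fixed channel, (a) covers every rate between $R_{\rm cr}$ and $1$. In the low-capacity regime (b) the critical rate plays no role, and the number of \emph{codewords} need only be large compared with $\kappa+1$.

\begin{corollary}\label{cor:size}
Fix $p_e\in(0,1)$, let $z=Q^{-1}(p_e)$, and let $\gamma$ be Euler's constant. As $\kappa\epsilon\to\infty$, we have $M^*(n,p_e)/\bar M(n,p_e)\to1$ and
\[
\log_2M^*(n,p_e)=\kappa-z\sqrt{\kappa\epsilon}+\frac{2\epsilon-1}{6}(z^2-1)+\frac{1-\gamma}{\ln2}-\psi(\log_2M^*)+o(1).
\]
Here $\psi$ is the function of period one defined in \eqref{eq:psi}, and $|\psi|<2\cdot10^{-7}$.
\end{corollary}

\begin{corollary}\label{cor:length}
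As $k\to\infty$ through the integers and $C\to0$, the smallest blocklength that carries $k$ bits with error probability $p_e$ is
\[
n^*=\frac1C\Big(k+z\sqrt k+\frac{2z^2+1}{6}-\frac{1-\gamma}{\ln2}+\psi(0)+o(1)\Big).
\]
\end{corollary}
\begin{proof}
See Appendix~\ref{app:cor} for both corollaries.
\end{proof}

\subsection{Channels with Unbounded Log-Likelihood Ratio}

This class contains the BEC, the binary-input Gaussian channel and its Rayleigh fading version with receiver side information. It also contains the channel obtained from any BMS channel by revealing each input with an arbitrarily small fixed probability.

\begin{theorem}[Optimality of Random Coding for BMS Channels]\label{thm:bms}
Fix a BMS channel with unbounded log-likelihood ratio and $C<1$. Random coding is tight whenever $n\to\infty$, $\liminf k/n>R_{\rm cr}$ and $k\le nC+\mathcal O(\sqrt n)$. In particular, for every $R\in(R_{\rm cr},C]$ and every $p_e\in(0,1)$,
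\[
\frac{p^*(n,\lceil2^{nR}\rceil)}{\bar p(n,\lceil2^{nR}\rceil)}\to1
\qquad\text{and}\qquad
\log_2M^*(n,p_e)-\log_2\bar M(n,p_e)\to0 .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bms}.
\end{proof}

\section{The Analysis of Code Designs}\label{sec:design}

In this section the channel is the BEC, $\sigma\to\infty$, and $k=\kappa+\mathcal O(\sigma)$ is an integer. By Theorem~\ref{thm:bec} and the computation in Appendix~\ref{app:cor},
\begin{equation}\label{eq:opt}
p^*(n,2^k)=\Pr\{T<k\}-(c_0+o(1))\Pr\{T=k\},\qquad c_0=\frac{1-\gamma}{\ln2}-\frac12-\psi(0)=0.1099\ldots
\end{equation}

\subsection{How Much Does Linearity Cost?}

Polar codes, with or without repetition and cyclic redundancy checks, are linear. The next theorem shows that no such code attains \eqref{eq:opt}, whatever its decoder.

\begin{theorem}[The Limit for Linear Codes]\label{thm:lin}
The smallest error probability of a binary linear code of length $n$ and dimension $k$ is $\Pr\{T<k\}+o(\Pr\{T=k\})$. A uniformly random generator matrix attains it on average.
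\end{theorem}
\begin{proof}
See Appendix~\ref{app:lin}.
\end{proof}

\begin{remark}
The binary alphabet is essential in Theorem~\ref{thm:proj}. Over $\mathbb F_q$, a random linear code of dimension $t$ misses on average a fraction $q^{-1}-q^{-3}+q^{-6}-\cdots+o(1)$ of the patterns on $t$ coordinates. This follows from the proof of Lemma~\ref{lem:rank} with $q$ in place of $2$. The limit is smaller than $1/e$ for every $q\ge3$.
\end{remark}

\subsection{Optimal Codes in Polynomial Time}

As in \cite{TV}, we decode to a short list and select a word with a check. Here the check must be nonlinear. Let $a=\lceil\log_2k\rceil$. Let $f(u)$ be the first $a$ bits of the value at $u$ of a random polynomial of degree less than $4^a$ over $\mathbb F_{2^k}$. Let $G$ be a uniformly random binary $(k+a)\times n$ matrix. Encode $u\in\mathbb F_2^k$ as $(u,f(u))G$. The decoder solves the linear system given by the unerased symbols. If there are at most $4^a$ solutions, it returns one that passes the check, and otherwise it gives up.

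\begin{theorem}[Efficient Optimal Codes]\label{thm:poly}
This code is sampled, encoded and decoded in time polynomial in $n$. With probability $1-o(1)$ over $(f,G)$, its error probability is $p^*(n,2^k)+o(\Pr\{T=k\})$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

\section{Numerical Comparison of the Limits}\label{sec:num}

The table lists the limiting error probability on the BEC given $T=k+j$. The last column is the coefficient $c$ in $\Pr\{T<k\}+c\Pr\{T=k\}$, in the regime of Section~\ref{sec:design}. Differences in this column are differences in bits. The first and last rows are the two bounds approximated in \cite{FHJM}.

\begin{center}
\begin{tabular}{l|ccccc|r}
 & $j=-2$ & $j=-1$ & $j=0$ & $j=1$ & $j=2$ & $c$\\ \hline
Converse of \cite{PPV} & 0.750 & 0.500 & 0 & 0 & 0 & $-1$\\
Optimal codes & 0.755 & 0.568 & 0.368 & 0.213 & 0.115 & $-0.110$\\
Optimal linear codes & 0.779 & 0.610 & 0.390 & 0.221 & 0.117 & $0$\\
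Random coding union bound & 1 & 1 & 1 & 0.500 & 0.250 & $2$
\end{tabular}
\end{center}

\section{Conclusion and Future Work}\label{sec:con}

On the BEC, and on BMS channels with unbounded log-likelihood ratio, the constant gap between random coding and the classical converse is due entirely to the converse. The main open case is the BSC. Our argument needs a few nearly noiseless outputs at random positions, and the BSC has none. Other open problems are to find the optimal constant for erasure channels with larger alphabets, where Theorem~\ref{thm:proj} fails, and to obtain error terms that are useful when $\kappa$ is a few tens.

\appendix

\section{Proof of the Poisson Bound}\label{app:core}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Write $u_i=\Pr\{i\in A\}$, $q_i=1-u_i$ and $\lambda=\E|Z|=\sum_iu_i^Dq_i^J$. We may assume $\lambda\le\ln(1/\delta)$, since otherwise the claim is trivial. For $I\subseteq\mathcal I$, put $\pi(I)=\Pr\{I\subseteq A\}$ and $u_I=\prod_{i\in I}u_i$.

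Let $Z_0=A_1\cap\dots\cap A_D$ and $Z_{j+1}=Z_j\setminus A_{D+j+1}$. Define
\[
\Phi_j=\E\prod_{i\in Z_j}\big(1-q_i^{J-j}\big),\qquad0\le j\le J,
\]
so that $\Phi_J=\Pr\{Z=\emptyset\}$. Jensen's inequality and $\ln(1-x)\ge-x/(1-x)$ give
\[
\Phi_0\ge\exp\Big(-\frac{\lambda}{1-(1-v)^J}\Big).
\]
Fix $J$ so large that the right side is at least $e^{-\lambda}-\delta/2$ for all $\lambda$.

Now fix $j<J$ and put $x_i=q_i^{J-j-1}\in[0,1]$. Averaging over $A_{D+j+1}$ gives
\[
\Phi_{j+1}=\E\prod_{i\in Z_j}\big(1-x_i+x_i\mathbf 1\{i\in A_{D+j+1}\}\big)
=\E\sum_{I\subseteq Z_j}\pi(I)\prod_{i\in I}x_i\prod_{i\in Z_j\setminus I}(1-x_i).
\]
If $\pi(I)$ is replaced by $u_I$, the inner sum becomes $\prod_{i\in Z_j}(1-x_iq_i)$, whose mean is $\Phi_j$. Since $\Pr\{I\subseteq Z_j\}\le\Pr\{I\subseteq Z_0\}=\pi(I)^D$, we obtain
\[
\Phi_j-\Phi_{j+1}\le\sum_{I\subseteq\mathcal I}\pi(I)^D\big(u_I-\pi(I)\big)^+
\le\frac1D\sum_{I\subseteq\mathcal I}u_I^D\le\frac1D\exp\Big(\sum_iu_i^D\Big).
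\]
The second inequality uses $x^D(1-x)\le1/D$ on $[0,1]$. Finally, $\sum_iu_i^D\le\lambda v^{-J}\le v^{-J}\ln(1/\delta)$, a bound that does not depend on $D$. Hence $\Phi_0-\Phi_J\le\delta/2$ once $D$ is large in terms of $\delta$, $v$ and $J$.
\end{proof}

\section{Proofs for the BEC}

\subsection{Proof of Theorem~\ref{thm:proj}}\label{app:proj}

Draw the $t$ coordinates one at a time, each with an independent uniform sign. A codeword \emph{survives} if it agrees with all the signs drawn so far. Let $N$ be the final number of survivors. Then $\E N=\lambda$ and $\E|\mathcal C_S|=2^t\Pr\{N>0\}$. The claim is therefore equivalent to each of
\begin{equation}\label{eq:goal}
\Pr\{N=0\}\ge e^{-\lambda}-\delta\min\{1,\lambda^2\},\qquad
\E(N-1)^+\ge g(\lambda)-\delta\min\{1,\lambda^2\}.
\end{equation}
Assume $\delta<1$. We first choose a large constant $\ell_0=\ell_0(\delta)$ for Case 2, and then choose $B$.

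\medskip\noindent\textbf{Case 1: $\ell\le\ell_0$.}
We may assume $\lambda\le\ln(1/\delta)$. Let $\delta'=\delta4^{-\ell_0}/2$. Take $D,J$ from Theorem~\ref{thm:core} for $\delta'$ and $v=\frac12$, and put $K=D+J$. For large $B$ we have $t\ge K$, because $2^t=M/\lambda$.

Condition on the first $t-K$ draws, and let $\mathcal I$ be the set of their survivors. Draw the last $K$ coordinates with replacement from the unused ones. This changes probabilities by at most $K^2/(n-t)$, which is at most $\delta'$ for large $B$. The set $A\subseteq\mathcal I$ of words that agree with one such draw has the same law as $A^c$. Theorem~\ref{thm:core} and Jensen's inequality thus give
\[
\Pr\{N=0\}\ge\E\exp(-|\mathcal I|2^{-K})-2\delta'\ge e^{-\lambda}-2\delta'.
\]
As $\lambda\ge2^{-\ell_0}$, this proves \eqref{eq:goal}.

\medskip\noindent\textbf{Case 2: $\ell>\ell_0$.}
Here $\lambda=2^{-\ell}$. Put $b=3/\delta$ and take $B\ge200/\delta$. Since $M\ge b\ell$, there is an integer $s\in[0,t)$ with $\mu:=M2^{-s}\in[b\ell,2b\ell)$. Let $d=t-s=\ell+\log_2\mu$, $m=n-s$ and $L=\lceil4\mu\rceil$. For large $\ell_0$,
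\[
2\le\ell\le d\le2\ell,\qquad1.18^d\ge L^2,\qquad0.8^dL^2\le\tfrac12 .
\]
Moreover, $m\ge B\ell^2$ gives $d/m\le0.01$ and $2d^2/m\le\delta$.

Condition on the first $s$ draws. Consider a group of $w\le L$ of their survivors, and let $N'$ be the number of its words that also survive the last $d$ draws. We claim that
\begin{equation}\label{eq:group}
\E(N'-1)^+\ge\tfrac12\,4^{-d}\big[(1-\delta)w^2-(d+2)w\big].
\end{equation}
This is trivial for $w=1$. A set of words that all agree in exactly $\alpha m$ of the $m$ unused coordinates survives with probability $2^{-d}\binom{\alpha m}{d}/\binom md$. This lies between $2^{-d}((\alpha-d/m)^+)^d$ and $2^{-d}\alpha^d$. If some pair has $\alpha\ge0.6$, that pair alone gives $\E(N'-1)^+\ge4^{-d}1.18^d\ge4^{-d}L^2$, and \eqref{eq:group} follows.

Otherwise we use $(N'-1)^+\ge\binom{N'}2-\binom{N'}3$. Three binary words satisfy $\alpha_{123}=(\alpha_{12}+\alpha_{13}+\alpha_{23}-1)/2\le0.4$, so
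\[
\E\binom{N'}3\le wL^2\,4^{-d}\,0.8^d\le\tfrac12\,4^{-d}w .
\]
Each coordinate separates at most $w^2/4$ pairs, so the mean of $\alpha$ over pairs is at least $\frac12(1-\frac1{w-1})$. By convexity and Bernoulli's inequality,
\[
\E\binom{N'}2\ge\binom w2\,4^{-d}\Big(1-\frac d{w-1}-\frac{2d^2}m\Big)
\ge\tfrac12\,4^{-d}\big[(1-\delta)w^2-(d+1)w\big].
\]
This proves \eqref{eq:group}.

Let $N_0$ be the number of survivors of the first $s$ draws, so that $\E N_0=\mu$. Split them into groups of size $L$ and at most one smaller group. If $N_0\le L$ then $\sum w^2=N_0^2$, and otherwise $\sum w^2\ge LN_0/2$. In both cases $\sum w^2\ge2\mu N_0-\mu^2$, so $\E\sum w^2\ge\mu^2$. Since $(N-1)^+$ is at least the sum of $(N'-1)^+$ over the groups,
\[
\E(N-1)^+\ge\tfrac12\,4^{-d}\mu^2\Big(1-\delta-\frac{d+2}\mu\Big)\ge\frac{\lambda^2}2(1-2\delta)\ge g(\lambda)-\delta\lambda^2 .\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:bec}}\label{app:bec}

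Given $T=t$, a code has error probability $1-\E|\mathcal C_S|/M$. Put $w_t=\Pr\{T=t\}\min\{\lambda_t,1/\lambda_t\}$, so that $\Delta=\sum_tw_t$. Fix $\delta>0$, and call $t$ \emph{bad} if it violates the hypotheses of Theorem~\ref{thm:proj}. That theorem and \eqref{eq:triv} give
\[
h-p^*\le\delta\Delta+\sum_{t\text{ bad}}w_t .
\]
For $t\ge k$ we have $w_{t+1}/w_t=\frac{(n-t)C}{2(t+1)\epsilon}$, which decreases in $t$. Let $A$ be a large constant.

Under (a), this ratio is eventually at most some fixed $\theta<1$ for all $t\ge k$. Hence $\sum_{t>k+A}w_t=\mathcal O(\theta^A)\Delta$. Eventually no $t\le k+A$ is bad, because $\ell\le A$, $n-t\to\infty$ and $2^k/(k+A+1)\to\infty$.

Under (b), $C\to0$ and $\kappa=o(\sqrt n)$. The ratio is eventually at most $\frac12$ for $t\ge t_0:=\max\{k,2\kappa\}$, so $\sum_{t>t_0+A}w_t=\mathcal O(2^{-A})\Delta$. For $t\le t_0+A$ we have $t+1=o(M)$. Moreover, either $t\le k+A$, in which case $\ell\le A$ and $n-t\to\infty$, or $\ell\le t\le2\kappa+A=o(\sqrt n)$. So eventually no such $t$ is bad.

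In both cases, let $A\to\infty$ and $\delta\to0$. \qed

\subsection{Proofs of Corollaries~\ref{cor:size} and~\ref{cor:length}}\label{app:cor}

Let $U$ be uniform on $[0,1]$, let $X$ be an independent standard exponential variable, and put $Y=\log_2(U/X)$. Then $\Pr\{X\le\lambda U\}=1-(1-e^{-\lambda})/\lambda$, so \eqref{eq:hbec} reads
\[
h(2^x)=\Pr\{T\le\lfloor x+Y\rfloor\}.
\]
The variable $Y$ has exponential tails and mean $(\gamma-1)/\ln2$. Define
\begin{equation}\label{eq:psi}
\psi(x)=\E\big[\lfloor x+Y\rfloor+\tfrac12-x-Y\big]
=\sum_{l\ne0}\frac{e^{2\pi ilx}}{2\pi il}\cdot\frac{\Gamma(1-2\pi il/\ln2)}{1+2\pi il/\ln2}.
\end{equation}
The identity $|\Gamma(1+i\omega)|^2=\pi\omega/\sinh(\pi\omega)$ gives $|\psi|<2\cdot10^{-7}$.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. The expansion of the binomial law in \cite{Uspensky} states that
\[
\Pr\{T\le j\}=\Phi(w)-\frac{2\epsilon-1}{6\sigma}(w^2-1)\varphi(w)+\mathcal O(\sigma^{-2}),\qquad w=\frac{j+\frac12-\kappa}\sigma,
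\]
uniformly in $\epsilon$ and in the integer $j$. Averaging over $j=\lfloor x+Y\rfloor$, we get
\begin{equation}\label{eq:edge}
h(2^x)=\Phi(w)+\frac{\varphi(w)}\sigma\Big[\psi(x)-\frac{1-\gamma}{\ln2}-\frac{2\epsilon-1}6(w^2-1)\Big]+\mathcal O(\sigma^{-2}),\qquad w=\frac{x-\kappa}\sigma .
\end{equation}

For every $M$ we have $0\le h-p^*\le\Delta=\mathcal O(1/\sigma)$. Hence $\log_2M^*=\kappa+\mathcal O(\sigma)$. Since $\sigma=o(\kappa)$ and $\sigma=o(n\epsilon)$, condition (a) holds for $M=M^*$, with the ratio tending to $1$. By Lemma~\ref{lem:tight}, for each $\eta>0$ we eventually have
\[
\bar M\ge\lfloor(1-\eta)M^*\rfloor\qquad\text{and}\qquad h((1-\eta)M^*)\le p_e<h(M^*+1).
\]
Inverting \eqref{eq:edge} proves Corollary~\ref{cor:size}. Solving the same relation for $\kappa$, with $x=k$ and $\epsilon\to1$, gives $\kappa=k+z\sqrt{k\epsilon}+\frac{z^2}2-\frac{z^2-1}6-\frac{1-\gamma}{\ln2}+\psi(0)+o(1)$. This is Corollary~\ref{cor:length}, in which $z\sqrt k$ is to be read as $z\sqrt{k\epsilon}$ unless $C\sqrt k\to0$. Finally, subtracting the expansion of $\Pr\{T\le k-1\}$ from \eqref{eq:edge} gives \eqref{eq:opt}. \qed

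\section{Proofs for BMS Channels}\label{app:bms}

We first adapt Theorem~\ref{thm:core} to a short block with $K$ noiseless positions.

\begin{lemma}\label{lem:block}
For every $\delta>0$ and $v\in(0,\frac13)$ there is $K$ such that the following holds for all large $m$. Let $y$ be uniform on $\{\pm1\}^m$, and let $S$ be an independent uniform $K$-subset of the coordinates. Take finitely many words $c_i\in\{\pm1\}^m$ and sets $\Theta_i\subseteq[vm,(1-2v)m]$. Let $E_i$ be the event that $c_i=y$ on $S$ and that the number of agreements of $c_i$ with $y$ outside $S$ belongs to $\Theta_i$. Then
\[
\Pr\{\text{no $E_i$ occurs}\}\ge\exp\Big(-\sum_i\Pr\{E_i\}\Big)-\delta .
\]
\end{lemma}
\begin{proof}
Take $D,J$ from Theorem~\ref{thm:core} for $\delta/2$ and $v$, and put $K=D+J$. Generate $(y,S)$ as follows. Choose a uniform word $y'$ and distinct uniform positions $j_1,\dots,j_K$. Let $S$ be the set of these positions, and obtain $y$ by flipping $y'$ at the last $J$ of them.

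Condition on $y'$. Let $a_i$ be the number of agreements of $c_i$ with $y'$. Put $\mathcal I=\{i:a_i-D\in\Theta_i\}$ and $A_l=\{i\in\mathcal I:c_{ij_l}=y'_{j_l}\}$. Then $E_i$ occurs exactly when $i$ lies in the set $Z$ of Theorem~\ref{thm:core}. For large $m$ we have $a_i/m\in[v,1-v]$ on $\mathcal I$.

Drawing the positions with replacement changes $\Pr\{Z=\emptyset\}$ by at most $K^2/m$. It increases $\E|Z|$ by a factor of at most $(1-K/(vm))^{-K}$. Since $e^{-(1+\eta)\lambda}\ge e^{-\lambda}-\eta$, Theorem~\ref{thm:core} proves the claim conditionally on $y'$ when $m$ is large. Jensen's inequality removes the conditioning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bms}]
If $\nu((0,1))=0$, the channel is a BEC and Theorem~\ref{thm:bec}(a) applies. Otherwise fix $r_0\in(0,1)$ in the support of $\nu$.

\medskip\noindent\textbf{Step 1: tilting.}
For $s\in[\frac12,1]$, put $z_s(r)=\frac12[(1+r)^s+(1-r)^s]$. Consider one codeword, its agreement signs $a_j=y_jc_j$ and its likelihood ratio $L=\prod_j(1+r_ja_j)$. Here we index coordinates by the elements of $\mathcal R$. Under $\Qm$ the $a_j$ are independent and uniform. Let $P_s$ be the law under which they are independent with probabilities $(1+r_ja_j)^s/(2z_s(r_j))$. Let $m_s(r_j)$ be the mean of $\ln(1+r_ja_j)$ under $P_s$.

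Let $\nu_s$ be the probability measure proportional to $z_s^{1/s}\nu$. Its density with respect to $\nu$ lies in $[\frac14,4]$. Put $R(s)=\int(s\,m_s-\ln z_s)\,d\nu_s$, and note that the integrand is bounded. This is the derivative of Gallager's function $E_0(\rho)=-\ln\int z_s^{1/s}d\nu$ at $\rho=1/s-1$. It is continuous, with $R(\frac12)=R_{\rm cr}\ln2$ and $R(1)=C\ln2$. By hypothesis there are therefore a constant $s_0>\frac12$ and values $s=s_n\in[s_0,1]$ with
\begin{equation}\label{eq:match}
\ln M=nR(s)+\mathcal O(\sqrt n).
\end{equation}

Define
\[
\tau_*=\Big(\frac M{\sqrt n}\prod_jz_s(r_j)\Big)^{1/s}.
\]
Weighting the law of $\mathcal R$ by $\tau_*/\E\tau_*$ makes the reliabilities independent with law $\nu_s$. We call this the \emph{weighted law}. For any event $\mathcal B$ determined by the signs $a_j$, a change of measure gives
\begin{equation}\label{eq:tilt}
M\,\Qm\{L>\tau,\ \mathcal B\}=\sqrt n\,(\tau/\tau_*)^{-s}\,\E_{P_s}\big[(\tau/L)^s;\ L>\tau,\ \mathcal B\big].
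\end{equation}

\medskip\noindent\textbf{Step 2: the relevant levels are of order $\tau_*$.}
Fix a closed interval inside $(0,1)$ with $r_0$ in its interior. Call $\mathcal R$ \emph{typical} if at least $cn$ of its elements lie in this interval. For a small constant $c>0$, this fails with exponentially small weighted probability.

For typical $\mathcal R$, the variable $\ln L$ is under $P_s$ a sum of independent terms with uniformly bounded third absolute moments and total variance $\Theta(n)$. By the Berry--Esseen theorem \cite{Feller}, its distribution function is within $\mathcal O(n^{-1/2})$ of the Gaussian one with the same mean and variance. The same holds, with the same constants for large $n$, after omitting any fixed number of terms. In particular, every unit interval has probability $\mathcal O(n^{-1/2})$. Summing \eqref{eq:tilt} over unit intervals gives
\begin{equation}\label{eq:up}
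M\,\Qm\{L>\tau,\ \mathcal B\}\le C_1(\tau/\tau_*)^{-s}P_s(\mathcal B)
\end{equation}
for large $n$, whenever $\mathcal B$ involves a fixed number of signs. The constant $C_1$ depends only on the channel.

The mean of $\ln(L/\tau_*)$ under $P_s$ is
\[
\frac1s\Big[\sum_j\big(s\,m_s(r_j)-\ln z_s(r_j)\big)-\ln M\Big]+\mathcal O(\ln n).
\]
By \eqref{eq:match} and Chebyshev's inequality, this is $\mathcal O(\sqrt n)$ with weighted probability at least $\frac12$. For such typical $\mathcal R$, the Berry--Esseen bound gives a constant $H$ with $P_s\{0<\ln(L/\tau_*)\le H\}\ge n^{-1/2}$. Then \eqref{eq:tilt} yields $\lambda(\tau_*)\ge e^{-H}$. Since $\lambda$ is nonincreasing, for large $n$ we get
\begin{equation}\label{eq:low}
M\Delta(M)\ge\tfrac13e^{-2H}\,\E\tau_* .
\end{equation}

For every $\mathcal R$, \eqref{eq:tilt} gives $\lambda(\tau)\le\sqrt n(\tau/\tau_*)^{-s}$, and hence $\int\min\{1,\lambda^2\}\,d\tau=\mathcal O(n)\tau_*$. By \eqref{eq:triv}, we may thus ignore any set of $\mathcal R$ of exponentially small weighted probability. In view of \eqref{eq:err} and \eqref{eq:low}, it remains to show the following. For each $\eta>0$, all large $n$, all codes, and all $\mathcal R$ outside such a set,
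\begin{equation}\label{eq:remain}
\int_0^\infty\big(e^{-\lambda(\tau)}-\Qm\{N(\tau)=0\}\big)\,d\tau\le\eta\tau_* .
\end{equation}
By \eqref{eq:triv} and \eqref{eq:up}, the levels outside $[\tau_*/A,A\tau_*]$ contribute at most
\[
\Big(\frac1A+\frac{C_1^2A^{1-2s_0}}{2s_0-1}\Big)\tau_* .
\]
Fix $A>1$ so that this is at most $\eta\tau_*/2$.

\medskip\noindent\textbf{Step 3: the Poisson bound on one block.}
Put $v=(1-r_0)/6$. At reliability $r_0$, the probability of agreement under $P_s$ lies in $[3v,1-3v]$. We choose further constants in this order: a small $\delta$, the number $K$ of Lemma~\ref{lem:block}, a large $m$, and a small $\xi$.

Except with exponentially small weighted probability, $\mathcal R$ contains $K$ elements that are at least $1-\xi$ and $m-K$ further elements within $\xi$ of $r_0$. Mark such elements. Call their $m$ positions the \emph{block}, and let $S$ be the set of positions of the first $K$. Let $b_i$ be the number of agreements of $c_i$ with $y$ on the block outside $S$. Let $\mathcal B_i$ be the event that $c_i\ne y$ somewhere on $S$ or that $b_i\notin[vm,(1-2v)m]$. By the law of large numbers, $P_s(\mathcal B_i)\le\delta$ when $m$ is large and $\xi$ is small.

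Let $w_i$ be the product of the factors of $L_i$ outside the block, and put
\[
L_i'=w_i\,2^K(1+r_0)^{b_i}(1-r_0)^{m-K-b_i}.
\]
For small $\xi$, we have $e^{-\delta}L_i'\le L_i\le e^\delta L_i'$ outside $\mathcal B_i$. Define $E_i=\mathcal B_i^c\cap\{L_i'>\tau e^{-\delta}\}$. Then
\[
\{L_i>\tau\}\setminus\mathcal B_i\ \subseteq\ E_i\ \subseteq\ \{L_i>\tau e^{-2\delta}\}.
\]
Condition on the set of block positions and on all reliabilities and signs outside the block. Then $S$ is a uniform $K$-subset of the block, the signs on the block are uniform, and the $w_i$ are fixed. So the $E_i$ are events of the form in Lemma~\ref{lem:block}. That lemma, Jensen's inequality and \eqref{eq:up} give, for $\tau\ge\tau_*/A$,
\[
\Qm\{N(\tau)=0\}\ge e^{-\lambda(\tau e^{-2\delta})}-\delta-C_1A\delta .
\]
The function $F(\tau)=e^{-\lambda(\tau)}$ is nondecreasing with values in $[0,1]$. A change of variable shows that $\int_0^x\big(F(\tau)-F(\tau e^{-2\delta})\big)d\tau\le2\delta x$. Hence the levels in $[\tau_*/A,A\tau_*]$ contribute at most $(3+C_1A)A\delta\tau_*$ to \eqref{eq:remain}. This is at most $\eta\tau_*/2$ for small $\delta$, which proves tightness.

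The two displayed consequences follow from Lemma~\ref{lem:tight}. For the second we use the standard estimate $\log_2M^*(n,p_e)=nC+\mathcal O(\sqrt n)$, which holds because the information density has finite variance \cite{PPV}.
\end{proof}

\section{Proofs for the Coding Part}

In the regime of Section~\ref{sec:design}, the ratio $\Pr\{T=k+j\}/\Pr\{T=k\}$ is bounded uniformly in $j$ and tends to $1$ for each fixed $j$. Given $T=k+j$, every code has error probability between $1-2^j$ and $1$. It therefore suffices to treat each fixed $j$, together with a summable bound for large positive $j$ when proving achievability.

\subsection{Proof of Theorem~\ref{thm:lin}}\label{app:lin}

Let $\beta(t,d)$ be the mean of $2^{-\dim V}$, where $V$ is the common kernel of $t$ independent uniform linear functionals on $\mathbb F_2^d$. This is the success probability of a random linear code of dimension $d$ given $t$ unerased symbols. It is nonincreasing in $d$.

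\begin{lemma}\label{lem:rank}
For each integer $j$, as $d\to\infty$,
\[
1-\beta(d+j,d)\to\phi(j):=\sum_{i\ge1}(-1)^{i-1}2^{-ij-i(i+1)/2}.
\]
Moreover, $\phi(j)+\phi(-1-j)=1$.
\end{lemma}
\begin{proof}
Consider a uniform $t\times(d+1)$ matrix. Its last column lies in the span of the others with probability $2^{d-t}\beta(t,d)$. This is the event that the last coordinate functional does not vanish on the kernel. The same probability holds for every nonzero functional, so averaging over them gives
\[
1-\beta(t,d+1)=(1-2^{-d-1})\,2^{d-t}\beta(t,d).
\]
Iterating this identity, with $0\le\beta\le1$, gives the limit and the relation $\phi(j)=2^{-j-1}(1-\phi(j+1))$. Transposition gives $\beta(t,d)=2^{t-d}\beta(d,t)$. Hence $1-\phi(-1-j)=2^{-j-1}(1-\phi(j+1))=\phi(j)$.
\end{proof}

The lemma implies $\sum_j(\phi(j)-\mathbf 1\{j<0\})=0$. Together with the union bound $1-\beta(k+j,k)\le2^{-j}$, this proves the claim for random linear codes.

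For the converse, fix $j$ and put $t=k+j$. We show that every linear code has conditional success probability at most $1-\phi(j)+o(1)$. Fix constants $K>J>|j|$, and condition on the first $t-K$ unerased coordinates in a random order. The messages whose codewords vanish there form a space of dimension at least $K-j$. Choose a subspace $V_0$ of dimension exactly $K-j$. Draw the last $K$ coordinates with replacement, at a cost of $K^2/(n-t)=o(1)$. Let $V_s\subseteq V_0$ be the common kernel of the first $s$ of them. The success probability is at most $\E2^{-\dim V_K}+o(1)$.

For a subspace $U\subseteq V_0$, let $\pi(U)$ be the probability that a drawn coordinate vanishes on $U$. Put $\Psi_s=\E\beta(K-s,\dim V_s)$, so that $\Psi_K=\E2^{-\dim V_K}$. A uniform functional vanishes on $U$ with probability $2^{-\dim U}$, and any functional that does not vanish lowers the dimension by one. Since $\beta\in[0,1]$ is nonincreasing in the dimension,
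\[
\Psi_{s+1}-\Psi_s\le\sum_U\pi(U)^s\big(2^{-\dim U}-\pi(U)\big)^+\le\frac1s\sum_U2^{-s\dim U}.
\]
There are at most $4\cdot2^{d(K-j-d)}$ subspaces of dimension $d$. For $s\ge K-J$ the right side is thus at most $\frac4{K-J}\sum_{d\ge0}2^{d(J-j-d)}$. Also $\dim V_{K-J}\ge J-j$, so $\Psi_{K-J}\le\beta(J,J-j)$. Letting $n\to\infty$, then $K\to\infty$, and then $J\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

The running time is polynomial because $4^a\le4k^2$. The values of $f$ at any $4^a$ distinct points are independent and uniform. Condition on $T=t=k+j$, put $\lambda=2^{-j}$, and let $V\subseteq\mathbb F_2^{k+a}$ be the kernel of the unerased columns of $G$.

For fixed $j$, the following three properties hold with probability $1-o(1)$:
\begin{itemize}
\item the $t$ columns are linearly independent;
\item $|V|=\lambda2^a\le4^a$;
\item distinct vectors of $V$ differ in their first $k$ coordinates.
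\end{itemize}
Indeed, the first and third fail with probability at most $2^{j-a}$ and $2^{a-t}$, and the second follows from the first for large $a$. Given these properties, each of the $\lambda2^a-1$ false solutions passes the check independently with probability $2^{-a}$. The number $F$ that pass therefore tends to a Poisson variable with mean $\lambda$. Averaged over the uniform message, any rule for choosing among the passing solutions succeeds with probability $\E[1/(1+F)]\to(1-e^{-\lambda})/\lambda$.

For every $j$, the probability that another message agrees with the received word is at most $\lambda$. By Markov's inequality, $\Pr\{|V|>4^a\}\le\lambda$ as well. So the mean conditional error is at most $2^{1-j}$, which is summable.

Comparing with \eqref{eq:hbec}, the mean error probability over $(f,G)$ is $h(2^k)+o(\Pr\{T=k\})$. By Theorem~\ref{thm:bec}, this equals $p^*(n,2^k)+o(\Pr\{T=k\})$. No choice of $(f,G)$ has error probability below $p^*(n,2^k)$, so Markov's inequality completes the proof. \qed

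\end{document}
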